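\documentclass[aps,prl,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\tO}{\tilde O}

\begin{document}
\title{Maximum Density of Interfering Links on a Random Graph}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We study dimers that may neither overlap nor be nearest neighbors, a model of simultaneous transmissions on one wireless channel, on a random graph with fixed coordination number $q$. For every sufficiently large $q$ we prove that the maximum density converges as the graph grows, and we find the limit exactly. It is given by the one-step replica symmetry breaking solution of a recurrence with three states. At large $q$ it behaves as $(2\ln q-\ln\ln q+1-\ln2+o(1))/q$, far below the value $q/(2q-1)$ of the liquid solution.
\end{abstract}
\maketitle

When two nodes of a wireless network talk on a channel, their neighbors cannot use it. The links that are active at one time therefore form a configuration of dimers in which no two overlap or are joined by a link. In graph theory this is called an induced matching. With $N_D$ dimers on $N$ sites, the throughput is measured by the density $\rho=2N_D/N$. In this paper, we find the largest possible density on a random graph in which every site has $q=k+1$ neighbors, for all sufficiently large $q$.

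Hastings\cite{h} solved the model on the Bethe lattice at fugacity $\phi$. He found a liquid whose density tends to $q/(2q-1)$ as $\phi\to\infty$, and for $k>4$ an instability to a spin glass at finite $\phi$. He left the glass phase untreated, and with it the true limiting density. The rigorous results on random regular graphs are bounds that do not meet: $0.2704\le N_D/N\le0.2821$ for the maximum at $q=3$\cite{dwz}, and greedy lower bounds and first moment upper bounds for general $q$\cite{bdz}. On the Erd\H{o}s--R\'enyi graph of mean degree $q$, the maximum density is known to leading order, $(2+o(1))\ln q/q$\cite{cdks}, and online and low-degree algorithms reach only half of it\cite{dk}. As far as we know, even the existence of a limit at fixed $q$ has been open.

More is known when single sites are packed in place of dimers. There, Ding, Sly and Sun\cite{dss} proved the one-step replica symmetry breaking formula for large $q$, and Cs\'oka and Harangi\cite{ch} have extended it to $q\ge20$. We follow the strategy of \cite{dss}, which is to count clusters of configurations by their first two moments. Their theorem does not apply here, since dimers interact through the square of the line graph, which has many short loops. Moreover, adding a link can create a dimer as well as destroy one, so the repulsion needed for the interpolation method\cite{bgt} is absent.

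We first derive the recurrence equations and state the result. We then solve a variational problem for two copies of the system, and use it to prove matching upper and lower bounds.

Throughout, $N\to\infty$ first, with $Nq$ even, and $o_N(1)$ refers to this limit. The symbols $o(\cdot)$ and $O(\cdot)$ refer to large $q$. We write $\ell=\ln q$, $A\lesssim B$ for $A\le q^{o(1)}B$, $A\approx B$ if also $B\lesssim A$, and $A=\tO(B)$ for $|A|\lesssim B$.

{\it Recurrence Equations on the Bethe Lattice---}
On a rooted tree, let $\alpha$ be the largest number of dimers. Let $\beta$ be the largest number with the root uncovered, and $\gamma$ the largest with the root and all its daughters uncovered. In terms of the daughters $i$,
\be
\label{mp}
\gamma=\sum_i\beta_i,\qquad \beta=\sum_i\alpha_i,\qquad
\alpha=\max\Big\{\beta,\;1+\max_i\Big(\gamma_i+\sum_{j\ne i}\beta_j\Big)\Big\}.
\ee
We say that the root sends its parent the message $1$ (active) if $\alpha>\beta$, the message $0$ (locked) if $\beta>\gamma$, and the message $f$ (free) otherwise. By induction $\alpha-\beta\in\{0,1\}$, the first two cases exclude each other, and Eq.~(\ref{mp}) gives the following rule. {\it A site sends $0$ if some daughter sends $1$. It sends $1$ if no daughter sends $1$ and some daughter sends $f$. It sends $f$ if all daughters send $0$.}

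Joining $q$ trees at a new site raises the optimum by $\Delta_s$, where $\Delta_s=1$ if no tree sends $1$ and some tree sends $f$, and $\Delta_s=0$ otherwise. Joining two trees by a link raises it by $\Delta_l$, where $\Delta_l(ff)=1$, $\Delta_l(11)=-1$, and $\Delta_l=0$ for all other pairs of messages. If a site sends $a$ and receives $b$ on some link, the rule gives
\be
\label{split}
\Delta_s=\delta_{a,1}+\Delta_l(ab).
\ee

As in the zero temperature cavity method\cite{mp,rbmm}, we give the messages $0,f,1$ weights $1,\sigma,u$, and each dimer gained a weight $\lambda$. The weights reproduce themselves when
\be
\label{sp}
\sigma[(1+\sigma+u)^k-(1+\sigma)^k]=1,\qquad u=\lambda\sigma[(1+\sigma)^k-1].
\ee
Each $u>0$ determines $\sigma$ and $\lambda$. Each $\lambda>0$ also gives only one positive solution, because the second equation makes $u$ increase with $\sigma$, while the left side of the first increases with both. The site and link partition functions are
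\be
Z_s=(1+\sigma+u)^q+(\lambda-1)[(1+\sigma)^q-1],\qquad
Z_l=(1+\sigma+u)^2+(\lambda-1)\sigma^2-(1-1/\lambda)u^2.
\ee
We define
\be
\label{phi}
\Phi=\ln Z_s-\frac q2\ln Z_l,\qquad
n=\frac{\lambda[(1+\sigma)^q-1]}{Z_s}-\frac q2\,\frac{\lambda\sigma^2-u^2/\lambda}{Z_l},\qquad
\Sigma=\Phi-n\ln\lambda,
\ee
and let $\xi$ solve $\xi+\ln\xi=2\ell+1$. Our result is the following.

{\bf Theorem.} {\it There is a $q_0$ such that, for every $q\ge q_0$, the equation $\Sigma=0$ has a root with $|qu-\xi|\le1$. For any such root, the maximum density on a uniformly random $q$-regular graph converges in probability, as $N\to\infty$, to}
\be
\label{main}
\rho_{\max}=2n=\frac{2\Phi}{\ln\lambda}=\frac{\xi}{q}+\tO(q^{-2}).
\ee

To see that the root exists, take $|qu-\xi|\le1$. Then Eq.~(\ref{sp}) gives $\sigma=e^{-qu}[1+\tO(q^{-1})]\approx q^{-2}$ and $\lambda=(u/q)e^{2qu}[1+\tO(q^{-1})]\approx q^2$. Expanding Eq.~(\ref{phi}), we find, with errors $\tO(q^{-2})$, that $\Phi=u/2+qu^2/2$, $n=u/2$ and $\Sigma=s(u)$, where
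\be
s(r)=r\ln\frac er-\frac{qr^2}2+\frac r2\ln\frac{qr}e=\frac r2[2\ell+1-qr-\ln(qr)].
\ee
Thus $\Sigma$ changes sign in the interval, and every root has $u=\xi/q+\tO(q^{-2})$. We fix one root from now on. Substituting for $\lambda$ and using $r\ln(r/u)\ge r-u$, we also get, for $|qr-qu|\le1$,
\be
\label{conc}
s(r)+\frac r2\ln\lambda\le\Phi-\frac q2(r-u)^2+\tO(q^{-2}).
\ee

{\it Fixed Points on the Random Graph---}
We build the graph by pairing $Nq$ half-links uniformly at random, and use three standard facts\cite{w}. The graph is simple with probability bounded away from zero, and is then uniform. The mean number of loops of any fixed length is bounded in $N$. A quantity that changes by at most $C$ when two links are switched deviates from its mean by $t$ or more with probability at most $2\exp(-t^2/C^2Nq)$. By the first fact, it is enough to prove the theorem for the pairing.

A {\it labeling} puts a message on each direction of each link. A half-link has label $x=ab$ if its site sends $a$ and receives $b$; the opposite half-link has label $\bar x=ba$. A site is {\it valid} if each message it sends follows by the rule from the $k$ messages it receives on its other links. A {\it fixed point} is a labeling in which all sites are valid. We sort sites into six kinds by what they receive:
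\begin{center}
\begin{tabular}{lll}
\hline
kind & receives & labels, if valid\\ \hline
$B$ (blocked) & at least two $1$'s & $01$, $0f$, $00$\\
$D$ (dimer) & no $1$, one $f$ & one $ff$, the rest $10$\\
$C$ (center) & no $1$, at least two $f$'s\quad & $1f$, $10$\\
$L$ (leaf) & one $1$, no $f$ & one $f1$, the rest $00$\\
$P$ (paired) & one $1$, at least one $f$ & one $11$, the rest $0f$, $00$\\
$F$ (free) & only $0$'s & $f0$\\ \hline
\end{tabular}
\end{center}
We call the last four kinds {\it special}. In a fixed point the $D$ sites form dimers along the $ff$ links, and all their other neighbors are $B$ sites. Each $C$ site has at least two leaves, and each leaf has one center. The $P$ sites are paired along the $11$ links, and each has an $F$ neighbor. The {\it size} of a labeling is $\sum_{\rm sites}\Delta_s-\sum_{\rm links}\Delta_l$. For a fixed point it equals $|D|/2+|C|+|P|/2$.

The {\it profile} $\nu$ of a labeling is the empirical law of the array of $q$ labels at a site. The resulting law $\pi$ of a single label must satisfy $\pi(x)=\pi(\bar x)$. Assigning arrays to sites and then pairing compatible half-links, we find from Stirling's formula that the mean number of labelings with a realizable profile $\nu$ is
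\be
\label{count}
\exp\Big\{N\Big[H(\nu)-\frac q2H(\pi)+o_N(1)\Big]\Big\},
\ee
where $H$ is the entropy. The same formula holds for pairs of labelings. The number of profiles is polynomial in $N$.

Let $\mu$ be the valid profile in which the received messages have probability $\lambda^{\Delta_s}/Z_s$ times the product of their weights. By Eqs.~(\ref{split}) and (\ref{sp}), a label then has probability $\lambda^{\Delta_l}/Z_l$ times the weights of its two messages. It follows that $\mu$ has size $n$ per site, and that its exponent in Eq.~(\ref{count}) is $\Sigma=0$. Its $D$ sites have density $u+\tO(q^{-2})$, and its special sites have density $\tO(q^{-2})$.

We also need a cruder estimate. Split the sites into a bounded number of classes, and forbid some pairs of classes, using only classes of density $O(\ell/q)$. Let $p$ be the fraction of ordered pairs of sites that are forbidden, and designate $J=O(N\ell/q)$ pairs of sites. The probability that the designated pairs are joined by distinct links, and that no other link joins a forbidden pair, is at most
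\be
\label{crude}
(q/N)^J\exp\{-N[qp/2+\tO(q^{-2})]\}.
\ee
Indeed, the designated links cost $q^{2J}/[(Nq-1)\cdots(Nq-2J+1)]$, and removing their half-links changes $p$ by $\tO(q^{-3})$. The remaining links join the pairs of classes $c$ with frequencies $\pi_c$, in place of the product frequencies $p_c$, with probability $\exp\{-(Nq/2-J)\sum_c[\pi_c\ln(\pi_c/p_c)-\pi_c+p_c]\}$, up to a polynomial factor. Every term is nonnegative, and a forbidden pair contributes $p_c$. This also shows that we gain a further factor $e^{-Nq\pi_c/2}$ if some allowed pair has $\pi_c\ge10p_c$.

For example, the mean number of dimer configurations of density $r=O(\ell/q)$ is at most $\exp\{N[s(r)+\tO(q^{-2})]\}$.

{\it Two Copies of the System---}
Consider a profile $\nu$ for a pair of labelings, with labels $(x;y)$ and sizes $n_1,n_2$ per site. Define
\be
\Psi(\nu)=H(\nu)-\frac q2H(\pi)+(n_1+n_2)\ln\lambda.
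\ee
Let $r_j$ be the density of $D$ sites in copy $j$. Call a site {\it exceptional} if it is special in either copy or is $D$ in both, and let $\omega$ be the density of such sites. Let $\cal R$ be the region $|qr_j-qu|\le1$, $\omega\le q^{-7/5}$. The main step of the proof is to show that
\be
\label{var}
\Psi(\nu)\le2\Phi\quad\hbox{for all valid }\nu\hbox{ in }{\cal R}.
\ee
The value $2\Phi$ is attained by $\mu\otimes\mu$, which lies in $\cal R$.

We first locate the maximum roughly. Rational profiles are dense, so we can bound $\Psi$ by bounding the number of pairs of fixed points. Write $\omega=q^{-2+\tau}$ and suppose that $0\le\tau\le3/5$. Let $C_j,L_j,P_j,F_j$ be the densities of the special kinds in copy $j$, and let $\epsilon_j$ be their sum. Let $\epsilon_{12}$ and $\omega_D$ be the densities of sites that are special in both copies and $D$ in both copies, so that $\omega=\epsilon_1+\epsilon_2-\epsilon_{12}+\omega_D$.

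In each copy we designate the $ff$, $1f$ and $11$ links, and one link from each $P$ site to an $F$ site. The kinds and the designated links determine the labels. We forbid any other link between a $D$ site and a site that is not $B$ in the same copy. Up to errors $o(\ell\omega)+\tO(q^{-2})$, there are four contributions to $\Psi$.

(i) Choosing the kinds gives at most $\sum_jr_j\ln(e/r_j)+\ell[(2-\tau)\omega-2\omega_D]$. Here we use the concavity of $r\ln(e/r)$ to remove the exceptional sites from the two sets of $D$ sites.

(ii) A designated link with an end that is not exceptional is a dimer of just one copy. These links give at most $\sum_j(r_j/2)\ln(qr_j/e)$. If there are $IN$ designated links between exceptional sites, then $I=O(\omega)$ and they give at most $I\ln(q\omega^2/I)+O(\omega)\le-(1-\tau)\ell I+O(\omega)$. A link designated between special sites in both copies has both ends special in both, so $I\ge\sum_j(L_j+3P_j/2)-3\epsilon_{12}/2$.

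(iii) The forbidden fraction is at least $\sum_j(r_j^2+2r_j\epsilon_j)-\omega^2$. It gives at most $-\sum_j(qr_j^2/2+2\ell\epsilon_j)$.

(iv) The sizes give $\sum_j[(r_j/2)\ln\lambda+\ell(2C_j+P_j)]$.

The terms that involve only $r_j$ form the left side of Eq.~(\ref{conc}). The others add up to at most $\ell$ times
\be
-\sum_j\Big[\tau(C_j+F_j)+(L_j-2C_j)+\frac{1-\tau}2P_j\Big]-\tau\omega_D\le-\frac{\tau\omega}3,
\ee
where we used $L_j\ge2C_j$ and $\tau\le3/5$. Therefore
\be
\Psi\le2\Phi-\frac q2\sum_j(r_j-u)^2-\Big(\frac\tau3-o(1)\Big)\ell\omega+\tO(q^{-2}).
\ee
If $\omega<q^{-2}$, the same count holds with all exceptional terms absorbed in $\tO(q^{-2})$. Every valid maximizer in $\cal R$ thus satisfies
\be
\label{apr}
\omega\lesssim q^{-2},\qquad r_j=u+\tO(q^{-3/2}),
\ee
and so lies strictly inside $\cal R$. By the remark after Eq.~(\ref{crude}), only a fraction $O(u^2)$ of its links join a $D$ site of one copy to a $D$ site of the other, apart from links with an exceptional end.

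Next we derive equations for the maximizer. To avoid vanishing probabilities, we temporarily allow invalid sites and subtract $\theta$ times their density from $\Psi$. As $\theta\to\infty$, the new maximizers accumulate only at valid maximizers. For large $\theta$ they therefore obey the estimates just found, and the constraints defining $\cal R$ are inactive.

Such a maximizer gives positive probability to every array. To see this, mix in with weight $t$ the profile in which one random half-link has a uniformly random label and all others have label $(00;00)$. If a fraction $\kappa>0$ of the labels were absent, this would raise $\Psi$ by at least $(\kappa-\kappa/2)t\ln(1/t)$, up to terms linear in $t$. So all labels occur. Mixing in the uniform profile then shows that all arrays occur.

We may now use Lagrange multipliers for the constraints $\pi(x;y)=\pi(\bar x;\bar y)$, as is usual for a Bethe functional\cite{yfw}. The probability of an array is proportional to $\lambda^{\Delta_s}$ for each copy, times $e^{-\theta}$ if it is invalid, times a weight $w(x_i;y_i)>0$ for each neighbor. Here $(x_i;y_i)$ is the label seen from the neighbor. We normalize $w(00;00)=1$. Stationarity and Eq.~(\ref{split}) give
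\begin{eqnarray}
\label{link}
\pi(x;y)&=&\pi(00;00)\,w(x;y)\,w(\bar x;\bar y)\,\lambda^{\Delta_l(x)+\Delta_l(y)},\\
\label{cav}
c\,w(x;y)&=&\lambda^{\#}\sum\prod_{i=1}^kw(x_i;y_i)+\hbox{invalid terms}.
\end{eqnarray}
Here $c$ is a constant and $\#$ is the number of copies in which the site sends $1$. The sum runs over the messages from $k$ daughters that make the site send what $x$ and $y$ prescribe; the rule then fixes what the daughters receive. Given that a half-link has label $(x;y)$, the other $k$ neighbors of its site are distributed in proportion to the terms of this sum. It remains to show that these equations force $\nu=\mu\otimes\mu$.

{\it Bounds on the Weights---}
Let $z(x)=1,q^{-2},q^{-1}$ according as $x$ sends $0,f,1$. Call $(x;y)$ a {\it bulk} label if it sends $0$ in both copies, and let ${\cal O}=\{00,f0,10\}$. We will show that
\be
\label{nice}
w(x;y)\approx z(x)z(y),\qquad w=1+\tO(q^{-3/2})\ \hbox{ on bulk labels}.
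\ee
Each bound below also holds with the two copies exchanged.

We start with lower bounds. Call a valid term of Eq.~(\ref{cav}) {\it solid} in a copy if at least two daughters send $1$ in that copy. Such a term does not depend on what the site receives from its parent in that copy. For the label $(00;00)$, a valid term fails to be solid in both copies only if the site is special. By Eq.~(\ref{apr}), every bulk weight is therefore at least $1-\tO(q^{-2})$.

The estimates on the maximizer also give $\pi(10;00)=(1+o(1))u$. Among half-links with the reverse label $(01;00)$, the non-solid ones belong to special or invalid sites, or to sites that receive exactly two $1$'s in the first copy. They have total probability at most $2/q+\tO(q^{-2})=o(u)$. Hence $w(01;00)=1+o(1)$, and Eq.~(\ref{link}) gives $w(10;00)=(1+o(1))u$. All but a fraction $o(1)$ of this last weight comes from terms solid in the second copy, so
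\be
\label{ones}
w(10;0b)\ge(1-o(1))u\quad\hbox{for every }b.
\ee
By Eqs.~(\ref{apr}) and (\ref{link}), the weights on ${\cal O}\times{\cal O}$ other than $(00;00)$, $(10;00)$ and $(00;10)$ are $\tO(q^{-2})$. Summing the solid terms for $(00;00)$, we get $c=(1+o(1))[1+(2+o(1))u]^k\approx q^4$.

Now keep only a few terms in Eq.~(\ref{cav}). In a copy where the site sends $0$, keep the solid terms, with the $1$'s placed on daughters that send $0$ in the other copy. By Eq.~(\ref{ones}) these give a factor $\gtrsim q^2$. In a copy where it sends $f$, all daughters send $0$, giving a factor $1-o(1)$. This proves $w(x;y)\gtrsim z(x)z(y)$ when neither label sends $1$. In a copy where the site sends $1$, let exactly one daughter send $f$, and let that daughter send $0$ in the other copy. This gives a factor $\gtrsim\lambda kq^{-2}\approx q$. So $w(x;y)\gtrsim z(x)z(y)$ for all labels.

With Eq.~(\ref{link}), these bounds keep all weights bounded above and below as $\theta\to\infty$. We pass to a limit along a subsequence, and the invalid terms disappear.

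We turn to upper bounds. Equation~(\ref{link}) and the lower bounds give $w(x;y)\lesssim\pi(x;y)h(x)h(y)$, where $h(x)=\lambda^{-\Delta_l(x)}/z(\bar x)$. By Eq.~(\ref{apr}), the one-copy probabilities and the factors $h$ are bounded, up to $q^{o(1)}$, as follows:
\[
\begin{array}{c|ccccccccc}
x&00&10&f0&ff&01&f1&0f&1f&11\\ \hline
\pi(x)&1&q^{-1}&q^{-2}&q^{-2}&q^{-1}&q^{-3}&q^{-2}&q^{-3}&q^{-3}\\
h(x)&1&1&1&1&q&q&q^2&q^2&q^3
\end{array}
\]
Using $\pi(x;y)\le\pi(y)$, we obtain
\be
\label{u0}
w(x;y)\lesssim z(y)\ \ (x\in{\cal O},\ y\ne11),\qquad
w(x;11)\lesssim1\ \ (x\in{\cal O}),\qquad
w(x;1f)\lesssim q\ \ (x\ne11).
\ee
The label $(11;00)$ is its own reverse, so Eq.~(\ref{link}) also gives $w(11;00)\lesssim q^{-1/2}$.

For each $b$ there is a label $y$ sending $f$ whose daughters all have label $0b$. The sum for $c\,w(00;y)\lesssim q^2$ contains
$\sum_{j\ge2}\binom kjw(10;0b)^j[w(00;0b)+w(f0;0b)]^{k-j}$.
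This expression increases with both weights, and our lower bounds already make it $\gtrsim q^2$. Since $ku=(2+o(1))\ell$, it follows that
\be
\label{u1}
w(00;0b)+w(f0;0b)\le1+o(u),\qquad w(10;0b)\le(1+o(1))u.
\ee

To improve these bounds we sum over one copy at a time. Let $S_y(A)$ be the sum in Eq.~(\ref{cav}) for a single copy, including its factor of $\lambda$, when the daughters are weighted by a vector $A$. Call $A$ {\it tame} if
\[
A(00)+A(f0),\ A(01),\ A(0f)\le1+o(u),\qquad A(10)\le(1+o(1))u,\qquad A(1f),\ A(11)\lesssim q.
\]
For tame $A$ we have
\be
\label{one}
S_y(A)\lesssim q^2z(y),
\ee
provided, when $y$ sends $1$, that also $A(fb)\lesssim q^{-2}$ for all $b$. Indeed, if $y$ sends $0$, then either all daughters have labels in $\cal O$, or one has label $1f$ or $11$ and the rest have $00$ or $f0$; each case gives $\lesssim q^2$. If $y$ sends $f$, the sum is $A(0b)^k\lesssim1$. If $y$ sends $1$, singling out a daughter that sends $f$ gives $\lesssim\lambda kq^{-2}$.

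The same inspection shows that if one specified daughter is weighted instead by $A'\lesssim\eta z$, the bound (\ref{one}) is multiplied by $\eta$. When $y$ sends $0$, it is enough for this that $A'\lesssim\eta$ on $\cal O$ and $A'\lesssim\eta q^2$ on $1f$ and $11$. We apply these estimates four times.

First, the daughters of a label $11$ have labels $00$ or $f0$. So $c\,w(x;11)\le\lambda S_x(A)$ with $A=w(\cdot\,;00)+w(\cdot\,;f0)$. By Eqs.~(\ref{u0}) and (\ref{u1}), this $A$ is tame and has $A(fb)\lesssim q^{-2}$. Hence $w(x;11)\lesssim z(x)$ for all $x$.

Second, take a bulk label. Its terms that are solid in both copies contribute at most $1$ to $w$. In a term that is not solid in the first copy, exactly one daughter has a label $x'$ sending $1$, and the others have $00$ or $f0$. Take $A=w(00;\cdot)+w(f0;\cdot)$ and $A'=w(x';\cdot)$. The bounds so far give $A'\lesssim q^{-1/2}$ on $\cal O$ and $A'\lesssim q$ on $1f$ and $11$. These terms therefore contribute $\lesssim kq^{-1/2}q^2/c\approx q^{-3/2}$, which proves the second part of Eq.~(\ref{nice}).

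Third, if $x$ sends $f$, then $c\,w(x;y)=S_y(A)$ with $A=w(0b;\cdot)$ for some $b$. This vector is now known to be tame. So $w(x;y)\lesssim q^{-2}z(y)$ when $y$ sends $0$ or $f$. Exchanging the copies gives $A(fb')\lesssim q^{-2}$, and the bound extends to $y$ sending $1$.

Fourth, if $x$ sends $1$, single out a daughter that sends $f$ in the first copy. Its vector is $A'\lesssim q^{-2}z$, by the third step. The others are covered by the tame vector $w(01;\cdot)+w(f1;\cdot)$, or by $w(00;\cdot)+w(f0;\cdot)$ if $x=11$. So $w(x;y)\lesssim\lambda kq^{-2}q^2z(y)/c\approx q^{-1}z(y)$. This completes the proof of Eq.~(\ref{nice}).

{\it Decoupling of the Copies---}
Let $\langle\cdot\rangle$ be the average over the terms of Eq.~(\ref{cav}) for a given label, and let $m$ be the number of daughters whose label is not bulk. By Eq.~(\ref{nice}), $c\,w\langle2^m\rangle\le\lambda^2[1+\tO(q^{-1})]^k$. Hence
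\be
\label{mom}
\ln\langle2^m\rangle\lesssim1,\qquad\langle m\rangle\lesssim1.
\ee
Also, if $x$ sends $0$, the terms in which exactly one daughter sends $1$ in the first copy sum to $\lesssim kq^{-1}q^2z(y)$, by Eq.~(\ref{one}). They have probability $\lesssim q^{-2}$.

We first show that a weight does not depend on the messages received. Let $\delta_a$ be the maximum of $|\ln[w(ab;y)/w(ab';y)]|$ over $b,b',y$. Changing $b$ to $b'$ leaves the range of the sum in Eq.~(\ref{cav}) unchanged, and alters only what the daughters receive. By Jensen's inequality,
\[
\ln\frac{w(ab;y)}{w(ab';y)}\le\Big\langle\sum_i\ln\frac{w(x_i;y_i)}{w(x_i';y_i)}\Big\rangle .
\]
If $a=0$, a daughter is affected only when it is the only one sending $1$, so $\delta_0\lesssim q^{-2}\delta_1$. If $a=f$, all daughters send $0$, so $\delta_f\le k\delta_0$. If $a=1$, Eq.~(\ref{mom}) gives $\delta_1\lesssim k\delta_0+\delta_f$. Together these give $\delta_0\lesssim\delta_0/q$, so all three vanish. The same holds for the second copy, and we may write $w=w(a;a')$ in terms of the messages sent.

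Now put $R_b(a)=w(a;b)/w(0;b)$, and let $\delta=\max|\ln[R_b(a)/R_0(a)]|$. By Eq.~(\ref{nice}), $\delta\lesssim1$. If the daughters send $b_1,\dots,b_k$ in the second copy, summing over the first copy gives $\prod_iw(0;b_i)$ times a one-copy sum $S_a(R_{b_1},\dots,R_{b_k})$. The logarithmic derivative of $S_a$ with respect to the weight of $f$ or of $1$ at one daughter is the probability that this daughter sends that message. This probability is $\lesssim1/q$ whenever all daughters have weights $\approx z$. So replacing every $R_{b_i}$ by $R_0$ changes the logarithm of the term by $\lesssim m\delta/q$.

By Eq.~(\ref{mom}) and Jensen's inequality, the replacement changes the logarithm of the whole sum by $\lesssim\delta/q$. After the replacement, the sum is a function of $a$ times a function of $a'$. Thus $\delta\lesssim\delta/q$, and $\delta=0$. The weights factorize, each factor solves Eq.~(\ref{sp}), and that solution is unique. So the maximizer is $\mu\otimes\mu$, which proves Eq.~(\ref{var}).

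There is a useful consequence for one copy. Take a valid profile $\nu$ of size $n'$ per site, with $D$ density within $1/q$ of $u$ and special density at most $5q^{-3/2}$. Symmetrizing it over the $q$ half-links can only raise its entropy, and then $\nu\otimes\nu$ lies in $\cal R$. Hence
\be
\label{single}
H(\nu)-\frac q2H(\pi)\le\Phi-n'\ln\lambda=(n-n')\ln\lambda.
\ee

{\it Upper Bound on the Density---}
Fix $\eta>0$, and suppose that a maximum configuration $M$ has at least $(n+\eta)N$ dimers. We will turn $M$ into a labeling that Eq.~(\ref{single}) excludes. With probability tending to one, the density $r$ of $M$ is below $(\xi+1/2)/q$, since $s$ is negative and of order $\ell/q$ there. As $r\ge2n$, we also have $s(r)\le\tO(q^{-2})$.

We first show that most of $M$ is frozen. Let $J=\lceil q^{-3/2}N\rceil$. With probability tending to one, no configuration in this range of densities has either of the following:

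(a) $J$ uncovered sites with no covered neighbor;

(b) $J$ dimers and $J$ uncovered sites, each of these sites being adjacent to one of these dimers and to no dimer outside this set.

\noindent
For (a), choosing the sites gives a factor $q^{3/2+o(1)}$ per site, and the forbidden links give $q^{-2+o(1)}$, by Eq.~(\ref{crude}). For (b), choosing the dimers gives a further $q^{1/2+o(1)}$, and designating one link from each site gives $2Jq/N\approx q^{-1/2}$. In both cases the mean count is at most $\exp[N\tO(q^{-2})]\,q^{-(1/2-o(1))J}$, which tends to zero.

As long as some site not covered by $M$ has exactly one link to the remaining dimers, we remove that dimer. No site can cause two removals, so by (b) fewer than $J$ dimers are removed. We call what is left the core. Every site adjacent to the core has at least two links to it. By (a) and (b), fewer than $4J$ sites are neither in the core nor adjacent to it.

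Next we iterate the recurrence starting from $M$. This is a form of whitening\cite{p}, and the link between max-sum iteration and optimality on trees goes back to \cite{wf}. We run Eq.~(\ref{mp}) in parallel on all directed links $i\to j$, subtracting $1$ from all three values whenever $M$ joins $i$ to a neighbor other than $j$. The values then measure gains relative to $M$. We start from
\[
(\alpha,\beta,\gamma)=
\begin{cases}
(0,0,-\infty)&\hbox{if $i$ is uncovered},\\
(0,0,0)&\hbox{if $ij$ is a dimer of $M$},\\
(0,-1,-1)&\hbox{otherwise}.
\end{cases}
\]
These correspond to the messages $0$, $f$ and $1$, and the messages evolve by our rule. In each of the three cases, substitution shows that the first step lowers no value. Since Eq.~(\ref{mp}) is monotone, all values are nondecreasing in time. By induction, sites in the core always send $f$ to their partner and $1$ elsewhere, and their other neighbors always send $0$. So the core sites are always of kind $D$, and these neighbors of kind $B$.

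Fix a large $T$. All but $o_N(1)N$ sites and links have a neighborhood of radius $T+3$ that is a tree. On such a neighborhood, the values at time $t\le T$ are the best gains that can be made by changing the dimers within depth $t$ and deleting dimers that cross the boundary. Each such change gives an allowed configuration of the whole graph, and making no change is one of the choices. Since $M$ is maximum, the best gain around a site $i$ or a link $ij$ is zero. That is,
\be
\label{opt}
\sum_j\alpha_{j\to i}+\Delta_s={\bf 1}[i\hbox{ is covered}],\qquad
\alpha_{i\to j}+\alpha_{j\to i}+\Delta_l={\bf 1}[ij\in M].
\ee
Sum the first equation over sites and subtract the second summed over links. The $\alpha$'s cancel, and we find that the labeling at each time $t\le T$ has size $|M|+o_N(1)N$.

Equation~(\ref{opt}) also gives $0\le\alpha\le2$. After the first step, $\alpha-\beta\le1$ and $\beta-\gamma\le k$. So each of the three monotone integer sequences changes only $O(q)$ times. At some time $t<T$, the labeling is therefore invalid at only a fraction $O(q^2/T)+o_N(1)$ of the sites.

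For large $T$, compactness shows that its profile is arbitrarily close to a valid profile to which Eq.~(\ref{single}) applies, with $n'\ge n+\eta$. Its exponent in Eq.~(\ref{count}) is then below $-(\eta/2)\ln\lambda$. With probability tending to one, no labeling has such a profile. This proves the upper bound in Eq.~(\ref{main}).

{\it Lower Bound on the Density---}
Choose realizable valid profiles $\mu_N\to\mu$. They are obtained by rounding $N\mu$ and correcting a number of arrays that is bounded in $N$. Changing the number of leaves of a center balances $1f$ with $f1$. Replacing a $D$ or $P$ site by a $B$ site fixes the parities of $ff$ and $11$. Changing what the $B$ sites receive then balances $10$ with $01$ and $f0$ with $0f$.

Fix $\eta>0$. We call a fixed point with profile $\mu_N$ {\it good} if it has two properties. First, the graph has a configuration of at least $(n-\eta)N$ dimers. Second, any other fixed point with this profile that shares at least a fraction $1-q^{-1/4}$ of its $D$ sites differs from it in at most $\eta N$ messages.

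Consider the planted ensemble, in which arrays with profile $\mu_N$ are assigned to the sites and compatible half-links are paired uniformly. We show that the planted fixed point is good with probability at least $1/2$. Both properties will follow from one count of subgraphs.

Call a subgraph $K$ without isolated sites {\it closed} if it contains every link on which one of its $B$ sites receives a $1$. Call a site of $K$ {\it cheap} if it is a $D$ site, a center with exactly two links to its leaves in $K$, or a $P$ site with its $11$ link and a link to an $F$ site in $K$. Call all other sites {\it costly}. The mean number of closed subgraphs with $V$ sites, $E\ge V-1$ links and $g$ costly sites is at most
\be
\label{sub}
q^{o(E)}(Vq/N)^{E-V}q^{-g/2}.
\ee

To prove this, note that there are $[O(V)]^E$ multigraphs on $V$ numbered sites, including the choice of kinds and labels, and at most $N^V/V!$ placements. Prescribed half-links are paired with probability at most a product of factors $O(1)/[Nq\pi(x)]$, because $a(a-1)\cdots(a-j+1)\ge(a/e)^j$. Each end of a link can be placed in at most $q$ ways, and the weights of its two messages in $\mu$ cancel those in $\pi(x)$. So each link contributes $O(q/N)\lambda^{-\Delta_l}$. We split $\lambda^{-\Delta_l}$ equally between its ends, and write $N^V(q/N)^E=(q/N)^{E-V}q^V$.

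Each site is left with a factor $q$, its shares of $\lambda^{-\Delta_l}$, and the total weight $\lambda^{\Delta_s}Z_s^{-1}\sum\prod(\hbox{weights})$ of its remaining messages. We use $Z_s\approx\lambda\approx q^2$, $qu\approx1$ and $q\sigma\approx q^{-1}$. Up to $q^{o(1)}$, the factor is $1$ for a $D$ site. It is at most $q^{-1}$ for an $L$ site, an $F$ site, or a $B$ site, which by closure receives no further $1$. It is $1$ for a cheap $P$ site and at most $q^{-1}$ for any other. For a center with $j$ leaf links in $K$ it is $q^{1-\max(2-j,0)}$. Moving a factor $q^{-1/2}$ from each of these leaves to the center leaves at most $1$ at each cheap site and $q^{-1/2}$ at each costly one. This gives Eq.~(\ref{sub}).

For the first property, consider the graph spanned by the special sites. On a path in this graph, every cheap site has a costly neighbor, so $g\ge V/3$. By Eq.~(\ref{sub}), the mean number of paths with $V$ sites is at most $Nq^{-V/7}$, and the mean number of loops of fixed length is bounded in $N$. Taking $V$ large, we see that with probability at least $3/4$, fewer than $\eta N/2$ special sites lie in components that are not trees.

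Root each tree component. Join each center to a leaf that is one of its daughters. In each pair of $P$ sites, join the one farther from the root to an $F$ neighbor, which is necessarily its daughter. The parent of the upper end of each new dimer is uncovered: it is an unused leaf of that center, or the unused member of that pair. So the new dimers neither overlap nor touch. No special site touches a $D$ site, so we can add all the $ff$ links. This gives at least $(n-\eta)N$ dimers.

For the second property, take another fixed point as in the definition. Kinds will refer to the planted one. We mark every message on which the two disagree and whose recipient is not $B$. If a $B$ site sends a marked message, then it receives no $1$ on its other links in the second fixed point; we mark all the disagreeing $1$'s that it receives. Finally, we unmark a message on an $ff$ link if its recipient has no other marked link. Let $K$ consist of the links that carry a mark.

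Then $K$ is closed. The sender of a marked message always receives a marked message on another link. Following these backward, we never retrace a step, so each component of $K$ contains a loop and $E\ge V$.

A cheap site of degree one in $K$ must be a $D$ site attached to a $B$ site, by a link marked only toward the $D$ site. Each $B$ site has at most one such link. So $K$ has at most $2g$ sites of degree one, and $\sum\max(\deg-2,0)\le2(E-V)+2g$. Every cheap site has a costly neighbor in $K$. The number of cheap sites is thus at most the total degree of the costly ones, which is at most $4g+2(E-V)$. Hence
\be
\label{comb}
E\le5g+3(E-V).
\ee

No site of $K$ is $B$ in both fixed points or lies on a dimer common to both. A dimer of one fixed point with both ends of kind $D$ in the other is common to both. Our assumption on the overlap therefore gives $V\le Nq^{-6/5}$. By Eq.~(\ref{comb}), the bound (\ref{sub}) is then at most $q^{-E/16}$.

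Every disagreement lies within distance three of $K$, as we see by tracing it backward. So more than $\eta N$ disagreements would force $V$ to be at least a fixed multiple of $N$. Summing $q^{-E/16}$ over $V$, $E$ and $g$, we see that this has probability tending to zero. This proves the second property.

Let $X$ be the number of good fixed points. By Eq.~(\ref{count}) and $\Sigma=0$, its mean is $e^{No_N(1)}$. To bound the mean of $X^2$, let $r=u+\tO(q^{-2})$ be the density of $D$ sites, and sort pairs by the fraction $t$ of $D$ sites that they share.

If $tr\le q^{-3/2}$, the pair lies in $\cal R$. By Eq.~(\ref{var}), these pairs contribute at most $e^{N[2\Sigma+o_N(1)]}=e^{No_N(1)}$.

If $t\ge1-q^{-1/4}$, each good fixed point has at most $e^{N\chi(\eta)}$ partners, where $\chi(\eta)\to0$ as $\eta\to0$.

In between, we count the two sets of dimers by Eq.~(\ref{crude}). Given these, the special sites and their labels can be chosen in $\exp[N\tO(q^{-2})]$ ways. If the common dimers cover $t'rN$ sites, then $\max(0,2t-1)\le t'\le t$. The exponent, divided by $Nr$, is at most
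\[
(2-t)\ln\frac er+t\ln\frac1t+3(1-t)\ln\frac1{1-t}+O\big(t(1-t)\big)+\Big(1-\frac{t'}2\Big)\ln\frac{qr}e-\Big(1-\frac{t^2}2\Big)qr+\tO(q^{-1}).
\]
The first four terms count the sites, including the choice of those on common dimers. The next two come from the dimers and from the forbidden links. We eliminate $qr$ using $s(r)=\tO(q^{-2})$, and use $t^2-t'\le t(1-t)$. This gives
\be
-(1-o(1))\,t(1-t)\ell+t\ln\frac1t+3(1-t)\ln\frac1{1-t}+\tO(q^{-1}).
\ee
For $q^{-3/2}/r\le t\le1-q^{-1/4}$, the two logarithmic terms are together at most $(3/4+o(1))t(1-t)\ell$. Since $t(1-t)\gtrsim q^{-1/2}$, the exponent is negative.

By the Cauchy--Schwarz inequality, $X>0$ with probability at least $e^{-N[\chi(\eta)+o_N(1)]}$. With at least this probability, the graph has $(n-\eta)N$ dimers or more. We finish with concentration, as in \cite{f}. Switching two links changes the maximum number of dimers by at most $4$. Its mean is therefore at least $N[n-\eta-4\sqrt{q\chi(\eta)}-o_N(1)]$, and it lies within $o_N(1)N$ of its mean with probability tending to one. Letting $\eta\to0$ proves the lower bound, and the theorem.

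{\it Discussion---}
We have found the exact close packing density of interfering links on a random graph of large coordination number. It is also the limit of the equilibrium density at large fugacity. A configuration is determined by its covered sites, so the entropy is at most $N\ln2$. For $\phi>1$ the equilibrium density therefore lies between $\rho_{\max}-2\ln2/\ln\phi$ and $\rho_{\max}$ as $N\to\infty$. On the random graph, Eq.~(\ref{main}) thus replaces the liquid value $q/(2q-1)$. The greedy density $\sim\ln k/k$ found in \cite{h} is asymptotically half of the true optimum.

The proof does not give a useful value of $q_0$, and it does not determine the free energy in the glass phase at finite $\phi$. For single sites, the one-step formula is exact precisely when $q\ge20$\cite{ch}, and it would be interesting to find the corresponding threshold for dimers. The passage from a maximum configuration to an approximate fixed point of the same size used only the monotonicity of the recurrence and the absence of short loops. It may be useful in other packing problems for which interpolation is not available.

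\end{document}
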